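\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title[A short proof of unconditional uniqueness for mKdV]
{A short proof of unconditional uniqueness for the modified
Korteweg-de Vries equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that the modified Korteweg-de Vries equation is
unconditionally well-posed in $H^s(\R)$ for every $s\ge\frac14$. This contains
the theorem of Molinet, Pilod and Vento ($s>\frac13$) and the uniqueness theorem
of Kwon, Oh and Yoon ($s>\frac14$), and it includes the endpoint. The proof uses
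neither modified energies nor normal forms. A subdivision of the time interval
makes the classical cubic estimate sublinear in the resolution norm, and this
forces every weak solution into the resolution space.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns real-valued solutions of the Cauchy problem for the modified
Korteweg-de Vries (mKdV) equation
\begin{equation}\label{mKdV}
\left\{\begin{array}{l}
\partial_tu+\partial_x^3u+\kappa\partial_x(u^3)=0,\\
u(\cdot,0)=u_0,
\end{array}\right.
\end{equation}
on the real line, with $\kappa\in\{-1,1\}$.

Kenig, Ponce and Vega \cite{KPV2} solved \eqref{mKdV} in $H^s(\R)$,
$s\ge\frac14$, by a contraction argument based on local smoothing and maximal
function estimates. Below this index the flow map is not uniformly continuous on
bounded sets \cite{KPV3,CCT}, although Harrop-Griffiths, Killip and Vi\c{s}an
\cite{HKV} showed that it extends continuously to all $s>-\frac12$.

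A contraction argument gives uniqueness only in the space where it is run.
Following Kato \cite{Ka}, uniqueness is called \emph{unconditional} when it holds
among all solutions that are continuous, or merely bounded, with values in $H^s$.
For the KdV equation in $L^2(\R)$ this is due to Zhou \cite{Zhou}. For
\eqref{mKdV}, Molinet, Pilod and Vento \cite{MPV} proved it for $s>\frac13$, using
an energy with corrections of order four and six. Kwon, Oh and Yoon \cite{KOY}
reached $s>\frac14$ through an infinite sequence of normal form reductions; see
Kishimoto \cite{Kish} for an abstract version of that scheme. At $s=\frac14$, the
uniqueness statement of \cite{KOY} for mKdV concerns limits of smooth solutions.
Recently, Ouyang \cite{Ou} used complete integrability to prove uniqueness in
$C_tL^2_x$ for Green solutions of the defocusing equation. These are defined by
identities for the resolvent of the Lax operator, not by \eqref{mKdV} itself.

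Our purpose is to deduce the main theorem of \cite{MPV}, for all $s\ge\frac14$,
directly from the linear estimates used in \cite{KPV2}. We keep the notion of
solution of \cite{MPV}.

\begin{definition}\label{def}
A function $u\in L^3(\R\times(0,T))$ is a solution of \eqref{mKdV} on $[0,T]$ if
\begin{equation}\label{weak}
\int_0^T\!\!\int_\R\big[(\partial_t\phi+\partial_x^3\phi)\,u
+\kappa\,\partial_x\phi\,u^3\big]\,dx\,dt+\int_\R\phi(\cdot,0)\,u_0\,dx=0
\end{equation}
for all $\phi\in C_c^\infty(\R\times(-T,T))$.
\end{definition}

\begin{remark}\label{rem}
The embeddings $H^{1/4}\hookrightarrow L^4$ and
$L^{4/3}\hookrightarrow H^{-1/4}$ give
\begin{equation}\label{sobolev}
\|fgh\|_{H^{-1/4}}\lesssim\|f\|_{H^{1/4}}\|g\|_{H^{1/4}}\|h\|_{H^{1/4}}.
\end{equation}
A solution $u\in L^\infty(0,T;H^{1/4})$ therefore has
$\partial_tu\in L^\infty(0,T;H^{-3})$, and we identify it with its representative
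in $C([0,T];H^{-3})$. This representative is weakly continuous in $H^{1/4}$, takes
the value $u_0$ at $t=0$, and satisfies
\begin{equation}\label{duhamel}
u(t)=U(t)u_0-\kappa\int_0^tU(t-t')\partial_x(u^3)(t')\,dt',
\qquad U(t)=e^{-t\partial_x^3}.
\end{equation}
Conversely, \eqref{duhamel} implies \eqref{weak} for $u\in L^\infty(0,T;H^{1/4})$.
In particular, such a solution may be restarted at any time in $[0,T)$.
\end{remark}

\begin{theorem}\label{main}
Let $s\ge\frac14$.

\noindent\underline{\it Existence:} For each $r>0$ there is $T=T(s,r)>0$ such that
every $u_0\in H^s(\R)$ with $\|u_0\|_{H^s}\le r$ gives rise to a solution
\begin{equation}\label{class}
u\in C([0,T];H^s(\R))\cap L^4_TL^\infty_x\cap X^{s,1}_T
\end{equation}
of \eqref{mKdV}. In particular,
$u\in X^{s-1,1}_T\cap X^{s-\frac78,\frac{15}{16}}_T$. The map $u_0\mapsto u$ is
Lipschitz from this ball of $H^s(\R)$ to $C([0,T];H^s(\R))$.

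\noindent\underline{\it Uniqueness:} For any $T>0$ and $u_0\in H^s(\R)$, there is
at most one solution of \eqref{mKdV} in $L^\infty(0,T;H^s(\R))$.
\end{theorem}

Let us describe the proof. We work with the norm
\[
\|v\|_{W^s_T}=\|v(0)\|_{H^s}+\|(\partial_t+\partial_x^3)v\|_{L^1_TH^s_x}.
\]
Existence, and uniqueness in $W^s_T$, follow from the bound
$\|v^3\|_{L^2_TH^{s+1}_x}\lesssim\|v\|_{W^s_T}^3$. This part is essentially due to
\cite{KPV2}, and we reprove it in the form we need. Now let
$R=\|v\|_{L^\infty_TH^s_x}$. One can cut $[0,T]$ into about $\|v\|_{W^s_T}/R$
intervals on each of which the $W^s$-norm of $v$ is at most $2R$. Adding the
squares of the cubic bounds on these intervals gives
\begin{equation}\label{idea}
\|v^3\|_{L^2_TH^{s+1}_x}\lesssim R^{5/2}\,\|v\|_{W^s_T}^{1/2}.
\end{equation}
For a solution this reads $\|u\|_{W^s_T}\le C(R)(1+\|u\|_{W^s_T}^{1/2})$, which
bounds $\|u\|_{W^s_T}$ provided that it is finite. To prove finiteness we apply
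the same reasoning to the frequency truncations of $u$. Their norms grow slowly
enough, by \eqref{sobolev}, for the truncation errors to be summed. The resonance
function is never used, and Bourgain spaces appear only in the conclusion
\eqref{class}.

The ingredients have precedents. Killip, Ouyang, Vi\c{s}an and Wu
\cite[Appendix A]{KOVW} proved uniqueness for complex mKdV in $L^\infty_tH^1_x$ by
showing that all such solutions obey additional space-time bounds. Zhou
\cite{Zhou} interpolated between the assumed bound on a weak solution and a crude
bound read off from the equation. Time subdivision with lengths fixed by the
frequency is used by Koch and Tzvetkov \cite{KoTz} and in \cite{MPV}. Subdivision
according to the $L^1_t$-norm of the source term appears in the work of Bahouri
and Chemin \cite{BC} and Tataru \cite{Tat} on wave equations, and is related to
interpolation in $U^p$ spaces \cite{HHK}. The telescoping sum \eqref{telescope} is
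that of Meyer \cite{Me}, and the weighted supremum in Section \ref{secweak} is a
form of Tao's frequency envelopes \cite{Tao}. Our contribution is the observation
that \eqref{idea} yields the regularity of arbitrary weak solutions (Propositions
\ref{sublinear} and \ref{regularity}). To our knowledge, the uniqueness statement
at $s=\frac14$ is new.

Section \ref{secnot} fixes notation and recalls the linear estimates. The cubic
estimates are in Section \ref{seccubic} and are applied to weak solutions in
Section \ref{secweak}. Section \ref{secmain} completes the proof of Theorem
\ref{main}.

\section{Notation, function spaces and linear estimates}\label{secnot}

\subsection{Notation}
We write $A\lesssim B$ for $A\le CB$, where $C$ depends at most on $s$ unless
stated otherwise. The letters $K,M,N$ range over $\{1,2,4,\dots\}$. We use
\emph{sharp} frequency cutoffs: $P_{\le N}$ is the Fourier multiplier in $x$ with
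symbol $\mathbf 1_{[-N,N]}$, and
\[
P_{\le1/2}=0,\qquad P_N=P_{\le N}-P_{\le N/2},\qquad
v_{\le N}=P_{\le N}v,\qquad v_N=P_Nv.
\]
The expression $v_{\le N}^3$ means $(v_{\le N})^3$. We also set
$L=\partial_t+\partial_x^3$.

\subsection{Function spaces}
Throughout, $I=[a,b]$ is a time interval of length at most $1$. A subscript $I$ in
a mixed norm refers to $t\in I$, and is replaced by $T$ when $I=[0,T]$.

Let $W^s_I$ be the space of real-valued functions of the form
\begin{equation}\label{defW}
v(t)=U(t-a)\varphi+\int_a^tU(t-t')f(t')\,dt',
\qquad\varphi\in H^s,\quad f\in L^1_IH^s_x.
\end{equation}
Necessarily $\varphi=v(a)$ and $f=Lv$, so $W^s_I$ is a Banach space for the norm
\[
\|v\|_{W^s_I}=\|v(a)\|_{H^s}+\|Lv\|_{L^1_IH^s_x}.
\]
Since $U$ is a unitary group on $H^s$, we have $W^s_I\subset C(I;H^s)$ and
\begin{equation}\label{W1}
\|v\|_{L^\infty_IH^s_x}\le\|v\|_{W^s_I},\qquad
\|v\|_{W^s_J}\le\|v\|_{W^s_I}\quad\text{for intervals }J\subset I.
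\end{equation}
By orthogonality and Minkowski's inequality,
\begin{equation}\label{W2}
\|v_{\le N}\|_{W^s_I}\le\|v\|_{W^s_I},\qquad
\sum_N\|v_N\|_{W^s_I}^2\le\|v\|_{W^s_I}^2.
\end{equation}

The Bourgain space $X^{s,b}$ is defined by the norm
$\|U(-t)v(t)\|_{H^b_t(\R;H^s_x)}$, and $X^{s,b}_T$ consists of the restrictions of
its elements to $[0,T]$. These spaces decrease as $s$ or $b$ increases.

\subsection{Linear estimates}
The only dispersive results we quote are the local smoothing, maximal function and
Strichartz estimates for the Airy group (see \cite{KPV1} and
\cite[Section 3]{KPV2}):
\begin{align}
\|\partial_xU(t)\varphi\|_{L^\infty_xL^2_t}&\lesssim\|\varphi\|_{L^2},
\label{kato}\\
\|U(t)\varphi\|_{L^4_xL^\infty_t}&\lesssim\||\partial_x|^{1/4}\varphi\|_{L^2},
\label{maximal}\\
\||\partial_x|^{1/4}U(t)\varphi\|_{L^4_tL^\infty_x}&\lesssim\|\varphi\|_{L^2}.
\label{strichartz}
\end{align}
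The last one serves only to check \eqref{class}.

\begin{lemma}\label{linear}
If $s\ge\frac14$ and $v\in W^s_I$, then
\[
\|v\|_{L^4_xL^\infty_I}+\|v\|_{L^4_IL^\infty_x}\lesssim\|v\|_{W^s_I},
\qquad
N^{s+1}\|v_N\|_{L^\infty_xL^2_I}\lesssim\|v_N\|_{W^s_I}.
\]
\end{lemma}

\begin{proof}
When $Lv=0$ this follows from \eqref{kato}--\eqref{strichartz}. For the
frequencies $|\xi|\le1$, one replaces \eqref{kato} and \eqref{strichartz} by
$\|U(t)P_1\varphi\|_{L^\infty}\lesssim\|P_1\varphi\|_{L^2}$ and uses $|I|\le1$. In
general, \eqref{defW} gives, almost everywhere on $\R\times I$,
\[
|v(t)|\le|U(t-a)\varphi|+\int_I|U(t-t')f(t')|\,dt',
\]
and likewise for $v_N$. Minkowski's inequality reduces the claim to the first
case.
\end{proof}

\section{$L^2$ cubic estimates}\label{seccubic}

For $v\in L^\infty_IH^{1/4}_x$, define
\[
\Delta_N(v)=v_{\le N}^3-v_{\le N/2}^3,\qquad
\Q^s_I(v)=\sum_NN^{2s+2}\|\Delta_N(v)\|_{L^2_IL^2_x}^2.
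\]
By \eqref{sobolev}, at almost every time and with convergence in $H^{-1/4}$,
\begin{equation}\label{telescope}
v^3=\sum_M\Delta_M(v)=v_{\le N}^3+\sum_{M>N}\Delta_M(v).
\end{equation}
We begin with a dyadic version of the estimate of Kenig, Ponce and Vega.

\begin{proposition}\label{cubic}
Let $s\ge\frac14$ and $v,w\in W^s_I$. Then
\begin{equation}\label{cubic1}
\|v^3\|_{L^2_IH^{s+1}_x}^2\lesssim\Q^s_I(v)\lesssim\|v\|_{W^s_I}^6,
\end{equation}
and, with a constant $C_s$ depending only on $s$,
\begin{equation}\label{cubic2}
\|\partial_x(v^3-w^3)\|_{L^1_IH^s_x}\le
C_s|I|^{1/2}\big(\|v\|_{W^s_I}+\|w\|_{W^s_I}\big)^2\|v-w\|_{W^s_I}.
\end{equation}
\end{proposition}

\begin{proof}
The spatial spectrum of $\Delta_N(v)$ lies in $[-3N,3N]$. Hence
\eqref{telescope} gives
\[
K^{s+1}\|P_K(v^3)\|_{L^2_IL^2_x}\le
\sum_{N>K/6}\Big(\frac KN\Big)^{s+1}N^{s+1}\|\Delta_N(v)\|_{L^2_IL^2_x},
\]
and Young's inequality for sequences yields the first bound in \eqref{cubic1}.

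Next, $|\Delta_N(v)|\lesssim(v_{\le N}^2+v_{\le N/2}^2)|v_N|$. By H\"older's
inequality, Lemma \ref{linear} and \eqref{W2},
\begin{align*}
N^{s+1}\|\Delta_N(v)\|_{L^2_IL^2_x}
&\lesssim\Big(\sup_M\|v_{\le M}\|_{L^4_xL^\infty_I}^2\Big)
N^{s+1}\|v_N\|_{L^\infty_xL^2_I}\\
&\lesssim\|v\|_{W^s_I}^2\|v_N\|_{W^s_I}.
\end{align*}
Squaring and summing with \eqref{W2} gives the second bound in \eqref{cubic1}.

Finally, apply \eqref{cubic1} to each cube in the identity
\[
24fgh=(f+g+h)^3-(f+g-h)^3-(f-g+h)^3-(g+h-f)^3,
\]
with $f,g,h$ of norm one in $W^s_I$. By homogeneity,
\[
\|fgh\|_{L^2_IH^{s+1}_x}\lesssim\|f\|_{W^s_I}\|g\|_{W^s_I}\|h\|_{W^s_I}
\]
for all $f,g,h\in W^s_I$. Since $v^3-w^3=(v^2+vw+w^2)(v-w)$, the Cauchy-Schwarz
inequality in time gives \eqref{cubic2}.
\end{proof}

The quantity $\Q^s_I(v)$ is additive with respect to $I$. This lets us replace five
of the six factors in \eqref{cubic1} by a norm that is finite for weak solutions.

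\begin{proposition}\label{sublinear}
Let $s\ge\frac14$ and $v\in W^s_I$. Then
\begin{equation}\label{sub1}
\Q^s_I(v)\lesssim\|v\|_{L^\infty_IH^s_x}^5\|v\|_{W^s_I}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $R=\max_{t\in I}\|v(t)\|_{H^s}$ is positive. Let
$n=\lceil\|v\|_{W^s_I}/R\rceil$, so that $n\le2\|v\|_{W^s_I}/R$ by \eqref{W1}. The
function $t\mapsto\int_a^t\|Lv\|_{H^s}\,dt'$ is continuous, nondecreasing and
bounded by $nR$. We can thus cut $I$ into at most $n$ intervals $J$ with
$\|Lv\|_{L^1_JH^s_x}\le R$. On each of them $\|v\|_{W^s_J}\le2R$, and
\eqref{cubic1} gives
\[
\Q^s_I(v)=\sum_J\Q^s_J(v)\lesssim nR^6\le2R^5\|v\|_{W^s_I}.\qedhere
\]
\end{proof}

\section{Estimate for the $W^{1/4}_T$ norm of a weak solution}\label{secweak}

\begin{proposition}\label{regularity}
Let $0<T\le1$. Every solution $u\in L^\infty_TH^{1/4}_x$ of \eqref{mKdV} belongs to
$W^{1/4}_T$.
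\end{proposition}

\begin{proof}
In this proof, implicit constants may depend on $\|u\|_{L^\infty_TH^{1/4}_x}$, but
not on $K$, $M$ or $N$. By \eqref{sobolev}, $\partial_x(u^3)$ is bounded in
$H^{-5/4}$. Applying $P_{\le N}$ to \eqref{duhamel}, we see that
$u_{\le N}\in W^{1/4}_T$ and
\begin{equation}\label{crude}
b_N:=\|u_{\le N}\|_{W^{1/4}_T}
=\|P_{\le N}u_0\|_{H^{1/4}}+\|P_{\le N}\partial_x(u^3)\|_{L^1_TH^{1/4}_x}
\lesssim N^{3/2}.
\end{equation}
We claim that the sequence $(b_N)$ is bounded.

Since the cutoffs are sharp, $\Delta_M(u)=\Delta_M(u_{\le M})$. Estimates
\eqref{cubic1} and \eqref{sub1}, applied to $v=u_{\le M}$, therefore give
\[
\|u_{\le M}^3\|_{L^2_TH^{5/4}_x}+M^{5/4}\|\Delta_M(u)\|_{L^2_TL^2_x}
\lesssim\Q^{1/4}_T(u_{\le M})^{1/2}\lesssim b_M^{1/2}.
\]
Now insert \eqref{telescope} into the formula for $b_N$. As $T\le1$ and
$P_{\le N}\partial_x$ maps $L^2$ to $H^{1/4}$ with norm $\lesssim N^{5/4}$, we
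obtain
\begin{equation}\label{recursion}
\begin{split}
b_N&\lesssim1+\|u_{\le N}^3\|_{L^2_TH^{5/4}_x}
+N^{5/4}\sum_{M>N}\|\Delta_M(u)\|_{L^2_TL^2_x}\\
&\lesssim1+\sum_{M\ge N}\Big(\frac NM\Big)^{5/4}b_M^{1/2}.
\end{split}
\end{equation}

Fix $K$ and set
\[
S_K=\sup_{N\ge K}\Big(\frac KN\Big)^{3/2}b_N,
\]
which is finite by \eqref{crude}. For $M\ge K$ we have
$b_M^{1/2}\le S_K^{1/2}(M/K)^{3/4}$. Thus, for $N\ge K$, \eqref{recursion} yields
\[
b_N\lesssim1+S_K^{1/2}\Big(\frac NK\Big)^{3/4}
\sum_{M\ge N}\Big(\frac NM\Big)^{1/2}
\lesssim\big(1+S_K^{1/2}\big)\Big(\frac NK\Big)^{3/2}.
\]
Hence $S_K\lesssim1+S_K^{1/2}$. Since $S_K$ is finite, we get
$b_K\le S_K\lesssim1$ uniformly in $K$, which proves the claim.

By monotone convergence as $N\to\infty$, it follows that
$\partial_x(u^3)\in L^1_TH^{1/4}_x$. In view of \eqref{duhamel}, this means that
$u\in W^{1/4}_T$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

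\subsection{Existence}
Let $\|u_0\|_{H^s}\le r$ and $T=\min\{1,(32C_sr^2)^{-2}\}$. Denote by
$\Phi_{u_0}(u)$ the right-hand side of \eqref{duhamel}. For $v,w$ in the closed
ball of radius $2r$ of $W^s_T$, estimate \eqref{cubic2} gives
\[
\|\Phi_{u_0}(v)-\Phi_{u_0}(w)\|_{W^s_T}
=\|\partial_x(v^3-w^3)\|_{L^1_TH^s_x}\le\tfrac12\|v-w\|_{W^s_T}.
\]
As $\|\Phi_{u_0}(0)\|_{W^s_T}\le r$, the map $\Phi_{u_0}$ is a contraction of this
ball into itself. Its fixed point $u$ is a solution of \eqref{mKdV}. If $\tilde u$
is the fixed point for another datum with $\|\tilde u_0\|_{H^s}\le r$, then
\[
\|u-\tilde u\|_{W^s_T}\le\|u_0-\tilde u_0\|_{H^s}+\tfrac12\|u-\tilde u\|_{W^s_T}.
\]
By \eqref{W1}, this gives the Lipschitz bound
$\|u-\tilde u\|_{L^\infty_TH^s_x}\le2\|u_0-\tilde u_0\|_{H^s}$.

It remains to check \eqref{class}. We have $u\in W^s_T\subset C([0,T];H^s)$, and
$u\in L^4_TL^\infty_x$ by Lemma \ref{linear}. By \eqref{cubic1},
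\[
\partial_t\big(U(-t)u(t)\big)=-\kappa U(-t)\partial_x(u^3)\in L^2_TH^s_x,
\]
so $U(-t)u(t)$ belongs to $H^1(0,T;H^s)$. Extend this function by its endpoint
values and multiply it by a smooth compactly supported function of $t$ equal to
$1$ on $[0,T]$. The result lies in $H^1(\R;H^s)$, whence $u\in X^{s,1}_T$.

\subsection{Uniqueness}
Let $u,v\in L^\infty(0,T;H^s)$ be solutions with the same initial datum. By Remark
\ref{rem} we may work on successive intervals, and so assume that $T\le1$.
Proposition \ref{regularity} shows that
\[
A=\|u\|_{W^{1/4}_T}+\|v\|_{W^{1/4}_T}<\infty.
\]
If $u$ and $v$ agree at the left endpoint of an interval $J\subset[0,T]$, then
\eqref{cubic2} and \eqref{W1} give
\[
\|u-v\|_{W^{1/4}_J}=\|\partial_x(u^3-v^3)\|_{L^1_JH^{1/4}_x}
\le C_{1/4}|J|^{1/2}A^2\|u-v\|_{W^{1/4}_J}.
\]
Hence $u=v$ on $J$ whenever $C_{1/4}|J|^{1/2}A^2<1$. Finitely many consecutive
intervals of such a length cover $[0,T]$, so $u=v$ on $[0,T]$. This completes the
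proof of Theorem \ref{main}. \qed

\end{document}
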